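\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title[Lower semi-continuity of minimal log discrepancies]
{Lower semi-continuity of minimal log discrepancies for excellent schemes, analytic spaces, and plurisubharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}

\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Diff}{Diff}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
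\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\begin{abstract}
Nakamura and Shibata proved that minimal log discrepancies are lower semi-continuous on hyperquotient singularities, and recent preprints of Landi and Liu treat all varieties in characteristic zero.
From the case of varieties, we deduce lower semi-continuity on normal excellent $\QQ$-schemes with dualizing complexes and on normal complex analytic spaces, for usual and generalized pairs.

We then allow an arbitrary plurisubharmonic function in place of an ideal.
In the klt case, we show that the sublevel sets of the minimal log discrepancy are analytic, and that it is lower semi-continuous jointly in the point and the function.
These are analogues of theorems of Siu and of Demailly and Koll\'ar, and both fail in the log canonical case.
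\end{abstract}

\maketitle

\section{Introduction}

Minimal log discrepancies measure the singularities that occur in the minimal model program.
Shokurov \cite{Sho04} reduced the termination of flips to two of their expected properties: the ascending chain condition, and the following lower semi-continuity (LSC).

\begin{conj}[LSC conjecture, \cite{Amb99}]\label{conj:LSC}
Let $X$ be a normal variety over an algebraically closed field of characteristic zero, and let $\Delta$ be an effective $\RR$-divisor such that $K_X+\Delta$ is $\RR$-Cartier.
Then $x\mapsto \mld_x(X,\Delta)$ is lower semi-continuous on the closed points of $X$ in the Zariski topology.
\end{conj}

The conjecture, or its variant for $\RR$-ideal sheaves, was first proved in the following cases.
\begin{enumerate}
\item[(\ref{conj:LSC}.1)] Varieties of dimension at most three, by Ambro \cite{Amb99}.
\item[(\ref{conj:LSC}.2)] Smooth varieties and local complete intersections, by Ein, Musta\c{t}\u{a}, and Yasuda \cite{EMY03} and by Ein and Musta\c{t}\u{a} \cite{EM04}.
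\item[(\ref{conj:LSC}.3)] Quotient singularities, by Nakamura \cite{Nak16}.
\item[(\ref{conj:LSC}.4)] Hyperquotient singularities, by Nakamura and Shibata, in \cite{NS22,NS25} when they are klt and in \cite[Theorem 1.3]{NS26} in general.
\end{enumerate}
Chen, Gongyo, and Nakamura \cite{CGN24} studied the version for generalized pairs on varieties.
The general case of the conjecture has appeared very recently.

\begin{thm}[{\cite[Theorem 1.1]{Lan26}}; over $\CC$, also announced in \cite{Liu26}]\label{thm:input}
Conjecture \ref{conj:LSC} holds.
\end{thm}

All these results concern algebraic varieties and algebraic boundaries.
The minimal model program is also developed for excellent $\QQ$-schemes and complex analytic spaces (see \cite{LM22}), and in the analytic category the natural boundaries are closed positive currents.
The aim of this paper is to prove lower semi-continuity in these settings.
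Our first result removes the assumption that $X$ is a variety.

\begin{thm}[$\subset$ Theorem \ref{thm:LSC}]\label{thm:A}
Let $(X,\Delta,\fa)$ be a log pair.
\begin{enumerate}
\item If $X$ is an excellent $\QQ$-scheme with a dualizing complex, then
\[
x\longmapsto \mld_x(X,\Delta,\fa)-\dim\cO_{X,x}
\]
is lower semi-continuous on the set of all points of $X$.
\item If $X$ is a complex analytic space, then $\{x\in X\mid \mld_x(X,\Delta,\fa)\le a\}$ is a closed analytic subset for every $a\in\RR\cup\{-\infty\}$.
\end{enumerate}
In both cases $\mld_x(X,\Delta,\fa)\le\dim\cO_{X,x}$.
The same statements hold for generalized pairs.
\end{thm}

Our second result replaces $\fa$ by a plurisubharmonic (psh) function $\varphi$.
For a prime divisor $F$ over $X$, let $\nu_F(\varphi)$ be the generic Lelong number along $F$ of the pullback of $\varphi$, and set
\[
\mld_x(X,\Delta,\varphi):=\inf_{c_X(F)=\{x\}}\bigl(a_F(X,\Delta)-\nu_F(\varphi)\bigr).
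\]
If $\varphi=t\log\sum_i|g_i|$, this is the minimal log discrepancy for the $\RR$-ideal $(g_1,\dots,g_r)^t$.
We call $(X,\Delta,\varphi)$ \textit{klt} if $(X,\Delta)$ is klt and, locally on $X$, there is $c>1$ such that $c\,\nu_F(\varphi)\le a_F(X,\Delta)$ for all $F$.

\begin{thm}[$=$ Theorem \ref{thm:psh}]\label{thm:B}
Let $X$ be a normal complex analytic space, and let $(X,\Delta,\varphi)$ be klt.
\begin{enumerate}
\item The set $\{x\in X\mid\mld_x(X,\Delta,\varphi)\le a\}$ is a closed analytic subset for every $a\in\RR$.
\item Let $\varphi_j$ be psh functions on $X$ that are locally uniformly bounded above and converge to $\varphi$ in $L^1_{\rm loc}(X_{\rm reg})$. If $x_j\to x$, then
\[
\liminf_{j\to\infty}\mld_{x_j}(X,\Delta,\varphi_j)\ge\mld_x(X,\Delta,\varphi).
\]
\end{enumerate}
\end{thm}

Part (1) is the analogue of Siu's theorem on Lelong numbers \cite{Siu74}.
Part (2) is the analogue of the theorem of Demailly and Koll\'ar on complex singularity exponents \cite{DK01}.
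In contrast with Theorem \ref{thm:A}, the klt assumption cannot be weakened to log canonicity, even on a smooth surface (Example \ref{eg:lc}).

The proof of Theorem \ref{thm:B}(2) needs precise inversion of adjunction (PIA) for analytic spaces.
For varieties, Gongyo, Nakamura, and Shibata \cite{GNS26} derived PIA for dlt pairs from Conjecture \ref{conj:LSC}.
We extend the plt case to both of our categories (Theorem \ref{thm:PIA}).

\begin{rmk}
The papers \cite{Lan26,Liu26,GNS26} are preprints.
We use only the statements of Theorems \ref{thm:input} and \ref{thm:GNS}, and we do not reprove them.
Theorem \ref{thm:A} in dimension $n$ uses Theorem \ref{thm:input} only in dimensions at most $n$, so for $n\le3$ it rests on \cite{Amb99} instead.
\end{rmk}

We now describe the method.
A formal or analytic singularity need not be algebraic, and truncating its equations may change even its dimension.
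We therefore approximate a log resolution rather than the singularity.
Artin approximation \cite{Art69} gives an algebraic resolution of the same dimension with the same central fiber (Theorem \ref{thm:alg}), in the spirit of Mostowski's topological algebraization of analytic germs \cite{Mos84}.
This process preserves intersection numbers on the central fiber.
Accordingly, we work with a purely numerical notion of pair, and we first extend Theorem \ref{thm:input} to such pairs by the minimal model program.
For Theorem \ref{thm:B}, we follow Demailly's approximation method \cite{Dem92,DK01}, in the valuative form of \cite{BFJ08}.

Section \ref{sec:pre} introduces numerical pairs, and Section \ref{sec:var} treats them on varieties.
Section \ref{sec:alg} contains the algebraization theorem.
We apply it to LSC in Section \ref{sec:LSC} and to PIA in Section \ref{sec:PIA}.
In Section \ref{sec:pert} we study perturbations of ideals.
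Section \ref{sec:psh} contains the proof of Theorem \ref{thm:B} and the counterexample.

\section*{Notation}

\begin{itemize}
\item A \textit{space} is either a normal integral separated excellent Noetherian $\QQ$-scheme with a dualizing complex, or a connected normal complex analytic space.
\item Points of a scheme need not be closed. We put $\codim x:=\dim\cO_{X,x}$, and $\dim_xZ:=\dim\cO_{Z,x}$ for a closed subset $Z\ni x$.
\item For analytic spaces, ``birational'' means bimeromorphic, and divisors over $X$ are allowed to be defined over an open subset. In Sections \ref{sec:pre}--\ref{sec:PIA}, ``closed subset'' means closed analytic subset.
\item All our statements are local, and we shrink $X$ around a given point freely. Projective log resolutions then exist, by Hironaka's theorem and by \cite{Tem18}.
\item Psh functions are not identically $-\infty$, and Lelong numbers are normalized by $\nu_F(\log|g|)=\ord_Fg$.
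\end{itemize}

\section{Preliminaries}\label{sec:pre}

\subsection{Log pairs and numerical pairs}
A \textit{log pair} $(X,\Delta,\fa)$ consists of a space $X$, an effective $\RR$-divisor $\Delta$ with $K_X+\Delta$ $\RR$-Cartier, and a formal product $\fa=\prod_i\fa_i^{\tau_i}$ of non-zero coherent ideals with real exponents $\tau_i>0$.
We write $a_F(X,\Delta,\fa)$ for the log discrepancy of a prime divisor $F$ over $X$, and $c_X(F)$ for its center.

\begin{defi}\label{defi:num}
A \textit{numerical pair} $(Y,B)$ on a space $X$ consists of a projective birational morphism $f\colon Y\to X$ with $Y$ regular, a simple normal crossing (snc) divisor $E=\sum_jE_j$ on $Y$, and an $\RR$-divisor $B=\sum_jb_jE_j$ such that:
\begin{enumerate}
\item[(N1)] $b_j\ge0$ unless $E_j$ is $f$-exceptional;
\item[(N2)] $(K_Y+B)\cdot C\le0$ for every curve $C$ in a fiber of $f$.
\end{enumerate}
We put $a_F:=a_F(Y,B)$, and we let $\mld_x$ be the infimum of $a_F$ over all $F$ with $c_X(F)=\overline{\{x\}}$.
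As usual, a negative infimum is replaced by $-\infty$ when $\codim x=1$, and $\mld_x:=0$ when $\codim x=0$.
We also put
\[
\delta(x):=\codim x-\mld_x\in\RR\cup\{\infty\}.
\]
\end{defi}

The crepant pullback of $(Y,B)$ to a higher log resolution is again a numerical pair, with the same log discrepancies.

\begin{eg}\label{eg:num}
\begin{enumerate}
\item Let $f$ be a log resolution of a log pair $(X,\Delta,\fa)$, with $\fa_i\cO_Y=\cO_Y(-D_i)$. Define $B$ by $K_Y+B=f^*(K_X+\Delta)+\sum_i\tau_iD_i$. Each $-D_i$ is $f$-generated, so $(Y,B)$ is a numerical pair, and $a_F=a_F(X,\Delta,\fa)$.
\item For a generalized pair \cite{BZ16}, a high log resolution carries a crepant boundary $B$ and a class $M$, nef on the fibers of $f$, such that $K_Y+B+M$ is a pullback from $X$. Then $(Y,B)$ is a numerical pair, and the $a_F$ are the generalized log discrepancies. In the analytic case, $M$ may be a transcendental $(1,1)$-class.
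\end{enumerate}
\end{eg}

\subsection{Computation on a resolution}
The next two lemmas do not use (N2).
We regard $f^{-1}(x)$ as a projective scheme over the residue field of $x$.
For a scheme-theoretic point $y\in f^{-1}(x)$, let $\dim y$ be the dimension of its closure in the fiber, and let $\mult_yB:=\sum_{E_j\ni y}b_j$.
For a set $J$ of indices, put
\[
E_J:=\bigcap_{j\in J}E_j,\qquad E_J^\circ:=E_J\setminus\bigcup_{j\notin J}E_j,\qquad b_J:=\sum_{j\in J}b_j,
\]
where $E_\emptyset=Y$.

\begin{lem}[cf.\ \cite{Amb99}]\label{lem:formula}
If $x\in f(E_j)$ for some $j$ with $b_j>1$, then $\delta(x)=\infty$. Otherwise,
\begin{equation}\label{eq:delta}
\delta(x)=\max_{y\in f^{-1}(x)}(\dim y+\mult_yB)=\max_J\bigl(\dim(E_J^\circ\cap f^{-1}(x))+b_J\bigr),
\end{equation}
and $\mld_x$ is attained by a divisor if $\codim x\ge1$.
\end{lem}

\begin{proof}
The first assertion is our convention if $\codim x=1$.
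If $\codim x\ge2$, it follows by repeated blow-ups starting from a closed point of $E_j\cap f^{-1}(x)$, as in \cite[Corollary 2.31]{KM98}.
In the other case, $(Y,B)$ is an snc pair with coefficients at most one near the fiber.
The least log discrepancy of a divisor centered at $y$ is then $\codim y-\mult_yB$, and the blow-up of $y$ attains it.
Finally, $\codim y=\codim x-\dim y$ by the dimension formula, which holds because excellent schemes are universally catenary.
\end{proof}

In particular, $\delta$ locally takes finitely many values, and on a scheme it is constructible.

\begin{lem}\label{lem:G}
Let $F$ be a divisor over $X$, and let $T$ be a union of non-exceptional components of $E$.
After shrinking $X$ around $x$, passing to a higher model, and enlarging $E$, we may assume that $F$ is a component of $E$ and that:
\begin{enumerate}
\item[$(*)$] there is an effective divisor $G$, supported on $E$ and containing no component of $T$, such that $-G$ is $f$-ample.
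\end{enumerate}
\end{lem}

\begin{proof}
First pass to a model on which $F$ is a component of $E$.
Let $L$ be an $f$-ample line bundle.
Near $x$ the sheaf $f_*L^{-1}$ is globally generated, and $f$ is an isomorphism at the general points of $T$.
Hence $L^{-1}$ has a non-zero section whose divisor $G_0$ contains no component of $T$.
Let $\pi$ be a log resolution of $E+G_0$ composed of blow-ups along regular centers, and let $G_1\ge0$ be a $\pi$-exceptional divisor with $-G_1$ $\pi$-ample.
Then $G:=m\pi^*G_0+G_1$ works for $m\gg0$.
\end{proof}

\subsection{Connectedness}
Let $S$ be a normal prime divisor that is contained neither in $\operatorname{Supp}\Delta$ nor in the cosupport of $\fa$.
We call $(X,S+\Delta,\fa)$ \textit{plt} if every divisor $F\ne S$ over $X$ has positive log discrepancy.
We will use the following facts for log pairs on analytic spaces.
\begin{enumerate}
\item[(F1)] In Example \ref{eg:num}(1), the union of the $E_j$ with $b_j\ge1$ meets each fiber of $f$ in a connected set.
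\item[(F2)] If $S$ is Cartier and $(S,\Delta|_S,\fa\cO_S)$ is klt near $x$, then $(X,S+\Delta,\fa)$ is plt near $x$.
\end{enumerate}
These are \cite[Theorems 5.48 and 5.50]{KM98}.
Their proofs use only the relative Kawamata--Viehweg vanishing theorem, which holds for projective morphisms of analytic spaces \cite{Nak87}.

\section{Numerical pairs on varieties}\label{sec:var}

The goal of this section is to extend Theorem \ref{thm:input} to numerical pairs on varieties.
It will be important that (N2) is required for one fiber only.

\begin{setup}\label{setup:var}
Let $X$ be a normal variety over an algebraically closed field of characteristic zero, and let $x\in X$ be a closed point.
Let $f\colon Y\to X$, $E$, and $B$ be as in Definition \ref{defi:num}, except that (N2) is assumed only for curves in $f^{-1}(x)$.
By Lemma \ref{lem:G}, we fix $G$ as in $(*)$.
\end{setup}

\begin{lem}\label{lem:perturb}
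In Setup \ref{setup:var}, let $\varepsilon>0$. The following hold after shrinking $X$ around $x$.
\begin{enumerate}
\item If an $\RR$-divisor $H$ on $Y$ is ample on $f^{-1}(x)$, then $H\sim_\RR\Theta$ for an effective $\Theta$ with coefficients at most $\varepsilon$, such that $E+\operatorname{Supp}\Theta$ is a reduced snc divisor.
\item There is a log pair $(X,\Delta_\varepsilon)$ whose crepant pullback to $Y$ is $B_\varepsilon=B+\varepsilon G+\Theta$, with $\Theta$ as in (1).
\end{enumerate}
In (2), $\mult_y(B_\varepsilon-B)$ tends to $0$ with $\varepsilon$, uniformly in $y$.
\end{lem}

\begin{proof}
Write $H$ as a positive combination of Cartier divisors that are ample on the fiber.
They are ample over an affine neighborhood of $x$, so (1) follows from Bertini's theorem.
For (2), apply (1) to $H=-(K_Y+B)-\varepsilon G$.
Then $K_Y+B_\varepsilon\sim_\RR0$, and $\Delta_\varepsilon:=f_*B_\varepsilon$ is effective by (N1).
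The last assertion holds because $\mult_y\Theta\le\varepsilon\dim X$.
\end{proof}

\begin{prop}\label{prop:var}
In Setup \ref{setup:var}, we have $\delta(x)\ge\delta(\xi)$ for every point $\xi$ that specializes to $x$.
In particular, $\mld_x\le a_F+\dim c_X(F)$ whenever $x\in c_X(F)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:formula}, we may assume that all $b_j\le1$.

\textit{Step 1.} Suppose that all $b_j<1$.
For small $\varepsilon$, the coefficients of $B_\varepsilon$ are also less than one.
Let $\delta_\varepsilon$ be the function $\delta$ of $(X,\Delta_\varepsilon)$.
It is constructible, so it takes the value $\delta_\varepsilon(\xi)$ at general closed points of $\overline{\{\xi\}}$.
Theorem \ref{thm:input} therefore gives $\delta_\varepsilon(x)\ge\delta_\varepsilon(\xi)$.
By \eqref{eq:delta}, we may let $\varepsilon\to0$.

\textit{Step 2.} In general, we construct a klt model on which $B$ is effective.
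Write $B=B_+-B_-$, where $B_\pm$ are effective without common components.
By (N1), $B_-$ is exceptional.
Fix $\varepsilon\in(0,1)$ such that every component of $B_-$ has positive coefficient in $B_--\varepsilon G$.
For small $\eta>0$, the divisor
\[
H:=-(K_Y+B)-\varepsilon G+\eta B_+
\]
is ample on $f^{-1}(x)$.
Take $\Theta\sim_\RR H$ as in Lemma \ref{lem:perturb}(1).
Then $(Y,(1-\eta)B_++\Theta)$ is klt, and
\[
K_Y+(1-\eta)B_++\Theta\sim_\RR B_--\varepsilon G.
\]
Since $f$ is birational, this pair has a log terminal model $Y\dashrightarrow X_1$ over $X$ by \cite[Theorem 1.2]{BCHM10}.
The variety $X_1$ is $\QQ$-factorial and klt.
The image of $B_--\varepsilon G$ on $X_1$ is nef over $X$, and its image on $X$ is anti-effective.
By the negativity lemma, it is anti-effective on $X_1$.
Hence $Y\dashrightarrow X_1$ contracts every component of $B_-$.

\textit{Step 3.} Replace $(Y,B)$ by a higher model with a morphism $h\colon Y\to X_1$ whose exceptional divisors lie in $E$.
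Since $Y\dashrightarrow X_1$ extracted no divisor, we have $h_*B\ge0$.
Define $B^0$ by $K_Y+B^0=h^*K_{X_1}$.
For $0<s<1$, the divisor $(1-s)B+sB^0$ has coefficients less than one.
It satisfies (N1) for $h$, and it satisfies (N2) on the fiber of $h$ over each closed point $x_1\in X_1$ above $x$.
Let $\delta_1$ be the function $\delta$ of $(Y,B)$ on $X_1$.
Applying Step 1 and letting $s\to0$, we obtain
\begin{equation}\label{eq:X1}
\delta_1(x_1)\ge\delta_1(\xi_1)\quad\text{whenever $\xi_1\in X_1$ specializes to such a point $x_1$.}
\end{equation}

\textit{Step 4.} By \eqref{eq:delta}, for every $\zeta\in X$ we have
\[
\delta(\zeta)=\max_{\zeta_1\mapsto\zeta}\bigl(\operatorname{trdeg}(\zeta_1/\zeta)+\delta_1(\zeta_1)\bigr),
\]
where $\zeta_1$ runs over the points of $X_1$ above $\zeta$.
Let $\xi_1$ attain the maximum for $\zeta=\xi$.
The fiber of $\overline{\{\xi_1\}}$ over $x$ has an irreducible component of dimension at least $\operatorname{trdeg}(\xi_1/\xi)$.
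Let $\zeta_1$ be its generic point, and let $x_1$ be a general closed point of it.
Then $\delta_1(\zeta_1)=\delta_1(x_1)\ge\delta_1(\xi_1)$ by constructibility and \eqref{eq:X1}.
Therefore $\delta(x)\ge\delta(\xi)$.
\end{proof}

\section{Algebraization of log resolutions}\label{sec:alg}

We next construct an algebraic model of a resolution along one fiber.
This section does not use Theorem \ref{thm:input}.

\begin{thm}\label{thm:alg}
Let $(Y,B)$ be a numerical pair on a space $X$, with $G$ as in $(*)$.
Let $x\in X$ be a point with $n:=\codim x\ge1$, and suppose that every $E_j$ meets $f^{-1}(x)$.
Let $k$ be an algebraic closure of the residue field of $x$.
Then there exist
\begin{itemize}
\item a normal $k$-variety $X'$ of dimension $n$ and a closed point $x'\in X'$,
\item a projective birational morphism $f'\colon Y'\to X'$ from a smooth variety, and
\item an snc divisor $\sum_jE'_j$ on $Y'$, with each $E'_j$ smooth but possibly disconnected,
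\end{itemize}
together with an isomorphism $f'^{-1}(x')_{\rm red}\simeq(f^{-1}(x)\otimes k)_{\rm red}$, such that the following hold.
\begin{enumerate}
\item $E'_j$ and $E_j$ cut out the same subset of this fiber.
\item $K_{Y'}$ and $E'_j$ restrict to the same line bundles on this fiber as $K_Y$ and $E_j$.
\item $\dim f'(E'_j)\le\dim_xf(E_j)$.
\item If $E_j\not\subset\operatorname{Supp}G$, then no component of $E'_j$ is $f'$-exceptional.
\end{enumerate}
Consequently, $B':=\sum_jb_jE'_j$ satisfies Setup \ref{setup:var} at $x'$, and $\mld_{x'}=\mld_x$.
\end{thm}

\begin{proof}
\textit{Step 1: passing to power series.}
Choose a system of parameters $t_1,\dots,t_n$ of $\cO_{X,x}$, and write $\fn$ for the ideal that they generate in any of the rings below.
Put $d_j:=\dim_xf(E_j)$.
Since $\QQ$ is infinite, some $d_j$ rational linear forms in the $t_i$ form a system of parameters of $f(E_j)$ at $x$.
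Let $\mathfrak h_j$ be the ideal that they generate.
There is $\ell\ge1$ such that, along the fiber,
\begin{equation}\label{eq:sop}
\fn^\ell\cO_{E_j}\subset\mathfrak h_j\cO_{E_j}\quad\text{for all $j$.}
\end{equation}

Put $A:=k[[t_1,\dots,t_n]]$.
We define closed subschemes $\widehat E_j\subset\widehat Y\subset\PP^M_A$, for some $M\ge1$, as follows.

If $X$ is a scheme, choose a coefficient field $\kappa$ of $\widehat\cO_{X,x}$.
This ring is finite over $\kappa[[t]]$.
Hence $R:=\widehat\cO_{X,x}\otimes_{\kappa[[t]]}A$ is a local ring that is finite over $A$ and has residue field $k$.
The map $\cO_{X,x}\to R$ is regular, because $X$ is excellent and $k/\kappa$ is separable.
Let $\widehat Y$ and $\widehat E_j$ be the base changes of $Y$ and $E_j$ to $R$, embedded in some $\PP^M_A$.

If $X$ is analytic, then $t$ is a finite map of germs $(X,x)\to(\CC^n,0)$, so $Y$ embeds in some $\PP^M\times(\CC^n,0)$.
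By \cite{GR58}, the ideals of $Y$ and $E_j$ are generated by homogeneous polynomials over $\CC\{t\}$.
The same polynomials define $\widehat Y$ and $\widehat E_j$ over $A$, and the completed local rings at closed points of the fiber do not change.

In both cases $\widehat Y$ is regular and has dimension $n$ at every closed point, so it has codimension $M$ in $\PP^M_A$.
The divisor $\sum_j\widehat E_j$ is snc and satisfies \eqref{eq:sop}.
The reduced closed fiber is $(f^{-1}(x)\otimes k)_{\rm red}$, and it is connected because $X$ is normal.
On this fiber, $K_Y$ restricts to the same line bundle as $\det N_{\widehat Y/\PP^M_A}\otimes\cO(-M-1)$, by adjunction.
For schemes, we use here that a dualizing complex remains dualizing under the regular base change to $R$, and that it is unique up to shift over a local ring.

\textit{Step 2: approximation.}
The ring $A$ is the union of its finitely generated $k[t]$-subalgebras $\Lambda$.
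By \cite[\S8]{EGA}, for large $\Lambda$ there are closed subschemes $\mathcal E_j\subset\mathcal Y\subset\PP^M_\Lambda$ with the following properties:
\begin{itemize}
\item their base changes to $A$ are $\widehat E_j\subset\widehat Y$;
\item the ideal $\mathcal I$ of $\mathcal Y$ is locally generated by $M$ elements;
\item the ideal $\mathcal I_j\subset\cO_{\mathcal Y}$ of $\mathcal E_j$ is locally generated by one element.
\end{itemize}
By Artin's theorem \cite[Theorem 1.10]{Art69}, a solution in $A$ of polynomial equations over $k[t]$ can be approximated to any order by a solution in the henselization at the origin.
Thus there are a connected affine \'etale neighborhood $(U,o)\to(\mathbb A^n_k,0)$ and a $k[t]$-algebra map $\Lambda\to\cO(U)$ that agrees with $\Lambda\subset A$ modulo $\fn^{\ell+1}$ at $o$.
Let $E'_j\subset Y'\subset\PP^M_U$ be the base changes of $\mathcal E_j\subset\mathcal Y$.
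They coincide with $\widehat E_j\subset\widehat Y$ modulo $\fn^{\ell+1}$.
In particular, the fibers over $o$ are identified as in (1).

\textit{Step 3: smoothness and line bundles.}
Let $y$ be a closed point of the common fiber.
Take $M$ local generators of $\mathcal I$, and a lift of a local generator of $\mathcal I_j$ for each $j$ with $y\in\widehat E_j$.
Their images on $\PP^M_A$ form part of a regular system of parameters at $y$.
Their images on $\PP^M_U$ are congruent to these modulo $\fn^{\ell+1}\subset\fm_y^2$, so they have the same property.
Hence, along the fiber, $Y'$ is smooth of dimension $n$ and $\sum_jE'_j$ is snc.
By properness, we may shrink $U$ so that this holds everywhere and every component of $Y'$ and of $E'_j$ meets the fiber.
As the fiber is connected, $Y'$ is a variety.

The pullback of $\mathcal I/\mathcal I^2$ to $Y'$ is locally generated by $M$ elements, and it surjects onto the conormal bundle, which has rank $M$.
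So these two sheaves are isomorphic.
The same holds on $\widehat Y$, and therefore the two conormal bundles agree on the fiber.
In the same way, $\cO(-E'_j)$ and $\cO(-\widehat E_j)$ are both pullbacks of $\mathcal I_j$.
This proves (2).

\textit{Step 4: the contraction.}
Let $G'$ be the combination of the $E'_j$ with the same coefficients as $G$.
By (2), $-G'$ is ample on the fiber, and hence over $U$ after shrinking.
Let $Y'\xrightarrow{f'}X'\to U$ be the Stein factorization, and let $x'$ be the unique point over $o$.
Every curve contracted by $f'$ has negative intersection with $G'$, so it lies in $\operatorname{Supp}G'$.
Hence $f'$ is birational with exceptional locus in $\operatorname{Supp}G'$, which proves (4).

By \eqref{eq:sop}, we have $\fn^\ell\cO_{E'_j}\subset(\mathfrak h_j+\fn^{\ell+1})\cO_{E'_j}$ along the fiber.
Nakayama's lemma gives $\fn^\ell\cO_{E'_j}\subset\mathfrak h_j\cO_{E'_j}$.
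So $d_j$ equations cut out the point $o$ on the image of $E'_j$ in $U$, locally and set-theoretically.
Since $X'\to U$ is finite, (3) follows.

Finally, if $b_j<0$, then $d_j\le n-2$, so $E'_j$ is exceptional by (3).
Thus $B'$ satisfies (N1).
It satisfies (N2) on the fiber by (2), and $\mld_{x'}=\mld_x$ by (1) and Lemma \ref{lem:formula}.
\end{proof}

\section{LSC conjecture for excellent schemes and analytic spaces}\label{sec:LSC}

We first prove a pointwise inequality, and then deduce that the level sets are closed.

\begin{prop}\label{prop:ineq}
Let $(Y,B)$ be a numerical pair on a space $X$, and let $F$ be a divisor over $X$ with $x\in c_X(F)$. Then
\[
\mld_x\le a_F+\dim_xc_X(F).
\]
In particular, $\mld_x\le\codim x$ for every $x\in X$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:G}, we may assume that $F=E_1$ and that Theorem \ref{thm:alg} applies.
Let $F'$ be a component of $E'_1$.
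It has log discrepancy $1-b_1=a_F$, and its center contains $x'$.
By Proposition \ref{prop:var} and Theorem \ref{thm:alg}(3),
\[
\mld_x=\mld_{x'}\le a_F+\dim f'(F')\le a_F+\dim_xc_X(F).
\]
For the last assertion, take for $F$ a prime divisor on $X$ through $x$. It has $a_F\le1$ by (N1).
\end{proof}

\begin{thm}\label{thm:LSC}
Let $(Y,B)$ be a numerical pair on a space $X$.
Then $\delta\ge0$, and $\{x\in X\mid\delta(x)\ge c\}$ is a closed subset for every $c\in\RR\cup\{\infty\}$.
\end{thm}

\begin{proof}
The inequality $\delta\ge0$ is part of Proposition \ref{prop:ineq}.
By Lemma \ref{lem:formula}, the set $\{\delta=\infty\}=\bigcup_{b_j>1}f(E_j)$ is closed.

Let $c\in\RR$.
For a set $J$ and an integer $e\ge0$, consider the locus in $E_J$ where the fibers of $E_J\to X$ have local dimension at least $e$.
It is a closed subset by the semi-continuity of fiber dimension.
Let $Z_{J,e}$ be the union of its irreducible components that meet $E_J^\circ$.
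Since $f$ is proper, it suffices to prove that
\[
\{\delta\ge c\}=\{\delta=\infty\}\cup\bigcup_{b_J+e\ge c}f(Z_{J,e}).
\]
The inclusion $\subset$ follows from \eqref{eq:delta}.

Conversely, let $Z$ be a component of $Z_{J,e}$ with $b_J+e\ge c$, and let $x\in f(Z)$.
If $Z=Y$, then $J=\emptyset$ and $e=0$, so $\delta(x)\ge0\ge c$.
Suppose that $Z\ne Y$.
Through a general point of $Z$ passes a component of a fiber of $E_J\to X$ of dimension at least $e$, and this component lies in $Z$.
Hence $\codim_YZ\le\codim_Xf(Z)-e$.
The blow-up of $Z$ gives a divisor $F$ with center $f(Z)$ and $a_F=\codim_YZ-b_J$.
By Proposition \ref{prop:ineq},
\[
\mld_x\le\codim_Xf(Z)-e-b_J+\dim_xf(Z)\le\codim x-c.\qedhere
\]
\end{proof}

Theorem \ref{thm:A} follows from Theorem \ref{thm:LSC} and Example \ref{eg:num}.

\section{PIA conjecture for plt pairs}\label{sec:PIA}

The same algebraization applies to inversion of adjunction.
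For varieties, Theorem \ref{thm:input} and \cite[Theorem 1.2]{GNS26} give the following.

\begin{thm}[\cite{GNS26}]\label{thm:GNS}
Let $(X,S+\Delta)$ be a plt pair on a variety of dimension at least two over an algebraically closed field of characteristic zero.
Then $\mld_x(X,S+\Delta)=\mld_x(S,\Diff_S\Delta)$ for every closed point $x\in S$.
\end{thm}

\begin{thm}\label{thm:PIA}
Let $(X,S+\Delta,\fa)$ be a plt log pair on a space, and let $x\in S$ be a point with $n:=\dim\cO_{X,x}\ge2$. Then
\[
\mld_x(X,S+\Delta,\fa)=\mld_x(S,\Diff_S\Delta,\fa\cO_S).
\]
\end{thm}

\begin{proof}
Let $(Y,B)$ be the associated numerical pair, and let $T$ be the strict transform of $S$.
Choose $G$ as in $(*)$, so that $T\not\subset\operatorname{Supp}G$.
By adjunction, $(T,(B-T)|_T)$ is a numerical pair associated with $(S,\Diff_S\Delta,\fa\cO_S)$.
By \eqref{eq:delta}, the assertion is therefore equivalent to
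\begin{equation}\label{eq:PIA}
\max_{y\in f^{-1}(x)}(\dim y+\mult_yB)=\max_{y\in T\cap f^{-1}(x)}(\dim y+\mult_yB).
\end{equation}
By Theorem \ref{thm:alg}(1), we may prove \eqref{eq:PIA} for $B'$ and the divisor $T'$ corresponding to $T$.
The divisor $T'$ is smooth, and it has no exceptional component by Theorem \ref{thm:alg}(4).

Apply Lemma \ref{lem:perturb}(2) to $(Y',B')$.
For small $\varepsilon$, the divisor $B'_\varepsilon$ has coefficient one along $T'$ and coefficients less than one elsewhere.
So all exceptional divisors over $X'$ have positive log discrepancy for $(X',\Delta_\varepsilon)$, and $\lfloor\Delta_\varepsilon\rfloor=f'(T')$.
This divisor is normal by \cite[Proposition 5.51]{KM98}, and hence irreducible near $x'$.
Theorem \ref{thm:GNS} gives \eqref{eq:PIA} for $B'_\varepsilon$, and we let $\varepsilon\to0$.
\end{proof}

\section{Perturbations of ideals}\label{sec:pert}

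From now on, $(X,\Delta)$ is a klt pair on an analytic space of dimension $n$, and $a_F:=a_F(X,\Delta)$.
In this section we let both the point and the generators of an ideal vary.
We begin with finite-dimensional families.

\begin{lem}\label{lem:family}
Let $(P,0)$ be a germ of a complex manifold, and let $\sigma\colon(P,0)\to(X,x)$ be holomorphic.
Let $\fa$ be a coherent ideal on $X\times P$ near $(x,0)$, with restriction $\fa_p$ to $X\times\{p\}$, and let $t>0$.
If $(X,\Delta,\fa_0^t)$ is klt near $x$, then for all $p$ near $0$,
\[
\mld_{\sigma(p)}(X,\Delta,\fa_p^t)\ge\mld_x(X,\Delta,\fa_0^t).
\]
\end{lem}

\begin{proof}
Put $r:=\dim P$, and choose a flag of submanifolds $\{0\}=P_0\subset P_1\subset\dots\subset P_r=P$.
Let $\mu_i$ be the minimal log discrepancy at $(x,0)$ of $(X\times P_i,\Delta\times P_i,\fa^t)$.
By (F2) and induction on $i$, this pair becomes plt when we add $X\times P_{i-1}$ to the boundary.
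Adding this Cartier divisor lowers the minimal log discrepancy by at least one, so Theorem \ref{thm:PIA} gives $\mu_i\ge\mu_{i-1}+1$.
Together with Theorem \ref{thm:LSC} and the finiteness of the set of values, this shows that
\begin{equation}\label{eq:total}
\mld_{(\sigma(p),p)}(X\times P,\Delta\times P,\fa^t)\ge\mu_r\ge\mu_0+r
\end{equation}
for all $p$ near $0$.

Take a log resolution $W\to X\times P$ of this pair, with exceptional locus contained in the snc divisor $E$.
Consider the points of $W$ over the graph of $\sigma$ at which some $E_J$ is not smooth over $P$.
Their image $Q\subset P$ is analytic by properness, and $Q\ne P$ by Sard's theorem.
For $p\notin Q$, the fiber $W_p$ is a log resolution of $(X,\Delta,\fa_p^t)$ near $\sigma(p)$, and its crepant boundary is the restriction of that on $W$.
The two resolutions have the same fiber over the point in question.
By Lemma \ref{lem:formula}, the left side of \eqref{eq:total} equals $\mld_{\sigma(p)}(X,\Delta,\fa_p^t)+r$.
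This proves the assertion for $p\notin Q$.

We finish by induction on $r$.
Suppose that the assertion fails along a sequence $p_j\to0$ in $Q$.
A subsequence lifts to a convergent sequence on a resolution of a component of $Q$.
This contradicts the induction hypothesis for the pulled-back family.
\end{proof}

The next lemma is a singular version of a standard estimate (cf.\ \cite{DK01}).

\begin{lem}\label{lem:trunc}
Let $\fa$ be a non-zero ideal, let $N\ge1$ be an integer, and let $s>n/N$.
If $(X,\Delta,(\fa+\fm_x^N)^s)$ is log canonical near $x$, then so is $(X,\Delta,\fa^{s-n/N})$.
\end{lem}

\begin{proof}
Suppose that the log canonical threshold $s_0$ of $\fa$ at $x$ is less than $s-n/N$.
Put $\rho(F):=\ord_F\fa-N\ord_F\fm_x$.
There is a divisor $F_1$ whose center contains $x$ and such that $a_{F_1}=s_0\ord_{F_1}\fa$.
By Proposition \ref{prop:ineq}, there is a divisor $F_2$ with center $x$ and $a_{F_2}\le n\le n\ord_{F_2}\fm_x$.
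The hypothesis says that
\begin{equation}\label{eq:lc}
a_F\ge s\min\{\ord_F\fa,\,N\ord_F\fm_x\}
\end{equation}
for all $F$ over a neighborhood of $x$.
It forces $\rho(F_1)>0>\rho(F_2)$.

Take a log resolution of $(X,\Delta,\fa^{s_0}\fm_x^n)$ containing $F_1$ and $F_2$.
By (F1), they are joined by a chain of components $F$ of the snc divisor satisfying
\[
a_F\le s_0\ord_F\fa+n\ord_F\fm_x.
\]
Either $\rho$ vanishes on a member of the chain, or it has opposite signs on two members that meet.
In the second case, it vanishes on a weighted blow-up of their intersection, which satisfies the same inequality.
In both cases we find $F$ with $\rho(F)=0$ and $0<a_F\le(s_0+n/N)\ord_F\fa$.
This contradicts \eqref{eq:lc}.
\end{proof}

\begin{prop}\label{prop:ideal}
For $1\le i\le r$, let $g_{i,j}$ be holomorphic functions converging uniformly to $g_i$ near $x$ as $j\to\infty$, and let $x_j\to x$.
Put $\fa_j:=(g_{1,j},\dots,g_{r,j})$ and $\fa:=(g_1,\dots,g_r)$.
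If $(X,\Delta,\fa^t)$ is klt near $x$, then for $j\gg0$,
\[
\mld_{x_j}(X,\Delta,\fa_j^t)\ge\mld_x(X,\Delta,\fa^t).
\]
\end{prop}

\begin{proof}
It suffices to prove the inequality along a subsequence of any given subsequence.
Choose $s>t$ such that $(X,\Delta,\fa^s)$ is klt near $x$, and an integer $N\ge2n/(s-t)$.
Put $\fb_j:=\fa_j+\fm_{x_j}^N$.

Embed $X$ as a closed subspace of a ball.
By the open mapping theorem, the functions $g_{i,j}-g_i$ extend to functions on the ball that tend to $0$.
Let $q_{i,j}$ be their Taylor polynomials of degree less than $N$ at $x_j$.
Then $q_{i,j}\to0$ and
\[
\fb_j=(g_1+q_{1,j},\dots,g_r+q_{r,j})+\fm_{x_j}^N.
\]
So the $\fb_j$ belong to one holomorphic family of ideals, parametrized by a point of a resolution of $X$ and by $r$ polynomials of degree less than $N$.
Along a subsequence the parameters converge, and the limit member is $\fa+\fm_x^N$.
Lemma \ref{lem:family} gives, for $u\in\{s,t\}$ and $j\gg0$,
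\begin{equation}\label{eq:bj}
\mld_{x_j}(X,\Delta,\fb_j^u)\ge\mld_x(X,\Delta,(\fa+\fm_x^N)^u)\ge\mld_x(X,\Delta,\fa^u)>0.
\end{equation}

By the case $u=s$ and Lemma \ref{lem:trunc}, the pair $(X,\Delta,\fa_j^{s-n/N})$ is log canonical near $x_j$.
Let $F$ compute $\mld_{x_j}(X,\Delta,\fa_j^t)$, which is at most $n$ by Proposition \ref{prop:ineq}.
Then
\[
\frac nN\ord_F\fa_j\le\Bigl(s-\frac nN-t\Bigr)\ord_F\fa_j\le a_F-t\ord_F\fa_j\le n.
\]
Hence $\ord_F\fa_j\le N$, and so $\ord_F\fa_j=\ord_F\fb_j$.
It follows that $\mld_{x_j}(X,\Delta,\fa_j^t)\ge\mld_{x_j}(X,\Delta,\fb_j^t)$.
We conclude by \eqref{eq:bj} with $u=t$.
\end{proof}

\section{LSC conjecture for plurisubharmonic functions}\label{sec:psh}

We now prove Theorem \ref{thm:B}.
The following lemma adapts the approximation argument of \cite{Dem92,DK01} to klt spaces.

\begin{lem}\label{lem:approx}
Let $\varphi_j$ and $\varphi$ be non-positive psh functions near $x$, with $\varphi_j\to\varphi$ almost everywhere.
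There are a neighborhood $V$ of $x$ and a constant $C>0$ with the following property.
For every $m\ge1$, after passing to a subsequence in $j$, there are holomorphic functions $g_{i,j}$ on $V$, for $i\ge1$, which converge locally uniformly to functions $g_i$ as $j\to\infty$ and satisfy
\[
\ord_Fg_{i,j}\ge m\nu_F(\varphi_j)-Ca_F,\qquad \min_i\ord_Fg_i\le m\nu_F(\varphi)+Ca_F
\]
for all $F$ over $V$.
If $\varphi_j=\varphi$ for all $j$, we can take $g_{i,j}=g_i$.
\end{lem}

\begin{proof}
Shrink $X$ so that there is a finite surjection $\pi$ from $X$ onto a ball in $\CC^n$.
Let $\omega$ be the pullback of the standard holomorphic volume form.
Let $h\ne0$ be the pullback of a bounded holomorphic function such that $\pi$ is \'etale on the Stein manifold $X^\circ:=\{h\ne0\}$.
Let $V$ be a relatively compact neighborhood of $x$.

Take a log resolution $Y$ of $(X,\Delta)$.
Over $V$, the order along $F$ of a fixed effective divisor on $Y$ is at most a constant times $a_F(Y)$.
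Also, $a_F(Y)$ is at most a constant times $a_F$, because $(X,\Delta)$ is klt.
So there is $C$ such that, for all $F$ over $V$,
\begin{equation}\label{eq:C}
\ord_Fh\le Ca_F,\qquad \ord_F\omega+1\le Ca_F.
\end{equation}

Let $\Omega\subset X^\circ$ be the set of points where all $\varphi_j$ and $\varphi$ are finite and $\varphi_j\to\varphi$.
It has full measure.
Choose $p_1,p_2,\ldots\in\Omega$ such that the points $(p_i,\varphi(p_i))$ are dense in the graph of $\varphi|_\Omega$.
We apply the Ohsawa--Takegoshi--Manivel theorem \cite{Dem00} on $X^\circ$ to the fiber $\{\pi=\pi(p_i)\}$.
It gives a holomorphic $n$-form $\alpha_{i,j}$ on $X^\circ$ with
\[
\alpha_{i,j}(p_i)=e^{m\varphi_j(p_i)}\omega(p_i),\qquad \int_{X^\circ}|\alpha_{i,j}|^2e^{-2m\varphi_j}\le C_0,
\]
where $C_0$ depends only on the ball.
Since $\varphi_j\le0$, this form is square integrable, so it extends to $X_{\rm reg}$.
Along a divisor on $X$ with ramification index $e\ge2$, the form $\omega$ vanishes to order $e-1$, and $h$ vanishes to order at least $e$.
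As $X$ is normal, $g_{i,j}:=h\alpha_{i,j}/\omega$ is holomorphic on $X$.
It satisfies
\begin{equation}\label{eq:L2}
|g_{i,j}(p_i)|=|h(p_i)|e^{m\varphi_j(p_i)},\qquad \int_{X^\circ}|g_{i,j}|^2e^{-2m\varphi_j}|\omega|^2\le C_0\sup|h|^2.
\end{equation}
The mean value inequality for the psh function $\pi_*|g_{i,j}|^2$ on the ball shows that the $g_{i,j}$ are locally bounded, uniformly in $i$ and $j$.
By a diagonal argument, we may assume that $g_{i,j}\to g_i$ for every $i$.
Then $|g_i(p_i)|=|h(p_i)|e^{m\varphi(p_i)}$.

Let $F$ be a divisor over $V$, with local equation $z$ at a general point.
There we have $\varphi_j\le\nu_F(\varphi_j)\log|z|+O(1)$.
The integrability in \eqref{eq:L2} therefore gives
\[
\ord_Fg_{i,j}+\ord_F\omega+1>m\nu_F(\varphi_j).
\]
Next, put $d:=\min_i\ord_Fg_i$.
By the Schwarz lemma, $|g_i|\le C_1|z|^d$ near the same point, with $C_1$ independent of $i$.
So $|h|e^{m\varphi}\le C_1|z|^d$ at all the $p_i$ in this neighborhood.
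By the choice of the $p_i$, this holds almost everywhere in it, and hence
\[
\ord_Fh+m\nu_F(\varphi)\ge d.
\]
Both assertions now follow from \eqref{eq:C}.
\end{proof}

\begin{thm}\label{thm:psh}
Let $(X,\Delta,\varphi)$ be klt.
\begin{enumerate}
\item The set $\{x\in X\mid\mld_x(X,\Delta,\varphi)\le a\}$ is a closed analytic subset for every $a\in\RR$.
\item Let $\varphi_j$ be psh functions on $X$ that are locally uniformly bounded above and converge to $\varphi$ in $L^1_{\rm loc}(X_{\rm reg})$. If $x_j\to x$, then
\[
\liminf_{j\to\infty}\mld_{x_j}(X,\Delta,\varphi_j)\ge\mld_x(X,\Delta,\varphi).
\]
\end{enumerate}
\end{thm}

\begin{proof}
After shrinking $X$ and subtracting a constant, we may assume that all the functions are non-positive.
By the klt assumption, we may also assume that there is $\lambda>0$ with
\begin{equation}\label{eq:klt}
0<a_F\le\lambda\bigl(a_F-\nu_F(\varphi)\bigr)\quad\text{for all $F$.}
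\end{equation}

(1) We may assume that $a\ge0$.
Apply Lemma \ref{lem:approx} to the constant sequence, and let $\fb_m$ be the ideal on $V$ generated by all the $g_i$.
It is coherent by the strong Noetherian property, and $|\frac1m\ord_F\fb_m-\nu_F(\varphi)|\le Ca_F/m$.
Put $\eta_m:=C\lambda/m$.
If $\eta_m<1$, then \eqref{eq:klt} gives, for all $v\in V$,
\[
(1-\eta_m)\mld_v(X,\Delta,\varphi)\le\mld_v(X,\Delta,\fb_m^{1/m})\le(1+\eta_m)\mld_v(X,\Delta,\varphi).
\]
Therefore
\[
\{v\in V\mid\mld_v(X,\Delta,\varphi)\le a\}=\bigcap_{m>C\lambda}\{v\in V\mid\mld_v(X,\Delta,\fb_m^{1/m})\le(1+\eta_m)a\}.
\]
Each set on the right is analytic by Theorem \ref{thm:LSC}, and so is their intersection.

(2) Pass to a subsequence along which $\mld_{x_j}(X,\Delta,\varphi_j)$ tends to its lower limit $\mu$ and $\varphi_j\to\varphi$ almost everywhere.
Fix $m>C$ so large that $t:=1/(m-C)$ satisfies $2tC\lambda<1$, and apply Lemma \ref{lem:approx}.
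Near $x$, the ideal generated by all the $g_i$ equals $\fa:=(g_1,\dots,g_r)$ for some $r$.
Put $\fa_j:=(g_{1,j},\dots,g_{r,j})$.
Since $tm=1+tC$ and $\nu_F(\varphi)\le a_F$, we have, for all $F$ over a neighborhood of $x$,
\begin{align*}
a_F-\nu_F(\varphi_j)&\ge(1-C/m)(a_F-t\ord_F\fa_j),\\
a_F-t\ord_F\fa&\ge a_F-\nu_F(\varphi)-2tCa_F\ge(1-2tC\lambda)\bigl(a_F-\nu_F(\varphi)\bigr).
\end{align*}
The second line shows that $(X,\Delta,\fa^t)$ is klt near $x$.
By Proposition \ref{prop:ideal},
\[
\mu\ge(1-C/m)\mld_x(X,\Delta,\fa^t)\ge(1-C/m)(1-2tC\lambda)\mld_x(X,\Delta,\varphi).
\]
Letting $m\to\infty$ proves the assertion.
\end{proof}

We conclude by showing that both parts of the klt assumption are needed.
Functions of the following type were used by Guan and Li \cite{GL20} to produce cluster points of jumping numbers.

\begin{eg}\label{eg:lc}
Let $X:=\{(z,w)\in\CC^2\mid|z|,|w|<1/4\}$, and put $w_k:=2^{-k-2}$ for $k\ge1$. Define
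\[
\psi:=\sum_{k\ge1}2^{-k-1}\log\bigl(|z|+|w-w_k|^{2^k}\bigr),\qquad\varphi:=\log|z|+\psi.
\]
The terms are negative and psh, and the sum of the terms with $k>K$ is at least $2^{-K-1}\log|z|$.
Hence $\psi$ is psh, and $\nu_F(\psi)$ can be computed term by term.
It vanishes unless the center of $F$ is one of the points $x_k:=(0,w_k)$, in which case
\[
\nu_F(\psi)=2^{-k-1}\min\{\ord_Fz,\,2^k\ord_F(w-w_k)\}\le\tfrac12\ord_F(w-w_k).
\]
We have $a_F(X)\ge\ord_Fz+\ord_F(w-w_0)$ for every constant $w_0$.
It follows that $a_F(X)\ge\nu_F(\varphi)$ for all $F$, and that
\[
\mld_{x_k}(X,0,\varphi)=\tfrac12,\qquad\mld_{(0,0)}(X,0,\varphi)=1.
\]
The first value is attained by the blow-up with weights $(2^k,1)$, and the second by the ordinary blow-up.
Since $x_k\to(0,0)$, both conclusions of Theorem \ref{thm:psh} fail, even for the constant sequence $\varphi_j=\varphi$.

Thus $c>1$ cannot be replaced by $c=1$ in the definition of a klt triple.
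The triple $(X,\{z=0\},\psi)$ has the same log discrepancies and satisfies the inequality with $c=2$.
So the pair $(X,\Delta)$ cannot be allowed to be merely log canonical either.
\end{eg}

\begin{rmk}
Example \ref{eg:lc} is local.
We do not know whether Theorem \ref{thm:psh}(1) holds without the klt assumption for closed positive $(1,1)$-currents on a projective variety.
\end{rmk}

\begin{thebibliography}{BCHM10}

\bibitem[Amb99]{Amb99} F.~Ambro, \textit{On minimal log discrepancies}, Math. Res. Lett. \textbf{6} (1999), 573--580.

\bibitem[Art69]{Art69} M.~Artin, \textit{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES \textbf{36} (1969), 23--58.

\bibitem[BCHM10]{BCHM10} C.~Birkar, P.~Cascini, C.~D.~Hacon, and J.~McKernan, \textit{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BZ16]{BZ16} C.~Birkar and D.-Q.~Zhang, \textit{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. IH\'ES \textbf{123} (2016), 283--331.

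\bibitem[BFJ08]{BFJ08} S.~Boucksom, C.~Favre, and M.~Jonsson, \textit{Valuations and plurisubharmonic singularities}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 449--494.

\bibitem[CGN24]{CGN24} W.~Chen, Y.~Gongyo, and Y.~Nakamura, \textit{On generalized minimal log discrepancy}, J. Math. Soc. Japan \textbf{76} (2024), 393--449.

\bibitem[Dem92]{Dem92} J.-P.~Demailly, \textit{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. \textbf{1} (1992), 361--409.

\bibitem[Dem00]{Dem00} J.-P.~Demailly, \textit{On the Ohsawa--Takegoshi--Manivel $L^2$ extension theorem}, Complex analysis and geometry, Progr. Math., vol.~188, Birkh\"auser, 2000, 47--82.

\bibitem[DK01]{DK01} J.-P.~Demailly and J.~Koll\'ar, \textit{Semi-continuity of complex singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{34} (2001), 525--556.

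\bibitem[EM04]{EM04} L.~Ein and M.~Musta\c{t}\u{a}, \textit{Inversion of adjunction for local complete intersection varieties}, Amer. J. Math. \textbf{126} (2004), 1355--1365.

\bibitem[EMY03]{EMY03} L.~Ein, M.~Musta\c{t}\u{a}, and T.~Yasuda, \textit{Jet schemes, log discrepancies and inversion of adjunction}, Invent. Math. \textbf{153} (2003), 519--535.

\bibitem[GNS26]{GNS26} Y.~Gongyo, Y.~Nakamura, and K.~Shibata, \textit{Lower semi-continuity of minimal log discrepancies implies precise inversion of adjunction for dlt pairs}, arXiv:2612.20564.

\bibitem[GR58]{GR58} H.~Grauert and R.~Remmert, \textit{Bilder und Urbilder analytischer Garben}, Ann. of Math. (2) \textbf{68} (1958), 393--443.

\bibitem[EGA]{EGA} A.~Grothendieck, \textit{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem[GL20]{GL20} Q.~Guan and Z.~Li, \textit{Cluster points of jumping coefficients and equisingularities of plurisubharmonic functions}, Asian J. Math. \textbf{24} (2020), 611--620.

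\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \textit{Birational geometry of algebraic varieties}, Cambridge Tracts in Math., vol.~134, Cambridge Univ. Press, 1998.

\bibitem[Lan26]{Lan26} A.~Landi, \textit{Minimal log discrepancies are lower semicontinuous and bounded}, arXiv:2611.30971.

\bibitem[Liu26]{Liu26} J.~Liu, \textit{Lower semicontinuity of minimal log discrepancies}, preprint, December 2026, as cited in \cite{GNS26}.

\bibitem[LM22]{LM22} S.~Lyu and T.~Murayama, \textit{The relative minimal model program for excellent algebraic spaces and analytic spaces in equal characteristic zero}, arXiv:2209.08732.

\bibitem[Mos84]{Mos84} T.~Mostowski, \textit{Topological equivalence between analytic and algebraic sets}, Bull. Polish Acad. Sci. Math. \textbf{32} (1984), 393--400.

\bibitem[Nak16]{Nak16} Y.~Nakamura, \textit{On semi-continuity problems for minimal log discrepancies}, J. Reine Angew. Math. \textbf{711} (2016), 167--187.

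\bibitem[NS22]{NS22} Y.~Nakamura and K.~Shibata, \textit{Inversion of adjunction for quotient singularities}, Algebr. Geom. \textbf{9} (2022), 214--251.

\bibitem[NS25]{NS25} Y.~Nakamura and K.~Shibata, \textit{Inversion of adjunction for quotient singularities II: non-linear actions}, Algebr. Geom. \textbf{12} (2025), 443--496.

\bibitem[NS26]{NS26} Y.~Nakamura and K.~Shibata, \textit{A characterization of virtually free actions via arc spaces and its application to the lower semi-continuity conjecture}, arXiv:2606.24592.

\bibitem[Nak87]{Nak87} N.~Nakayama, \textit{The lower semi-continuity of the plurigenera of complex varieties}, Algebraic geometry, Sendai, 1985, Adv. Stud. Pure Math., vol.~10, 1987, 551--590.

\bibitem[Sho04]{Sho04} V.~V.~Shokurov, \textit{Letters of a bi-rationalist. V. Minimal log discrepancies and termination of log flips}, Proc. Steklov Inst. Math. \textbf{246} (2004), 315--336.

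\bibitem[Siu74]{Siu74} Y.-T.~Siu, \textit{Analyticity of sets associated to Lelong numbers and the extension of closed positive currents}, Invent. Math. \textbf{27} (1974), 53--156.

\bibitem[Tem18]{Tem18} M.~Temkin, \textit{Functorial desingularization over $\QQ$: boundaries and the embedded case}, Israel J. Math. \textbf{224} (2018), 455--504.

\end{thebibliography}
\end{document}
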